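\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Global solutions of finite order of the planar plasma equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behavior at infinity of all entire solutions of $-\Delta u=u_+^p$, $p>1$, in the plane whose $p$-mass grows at most polynomially.
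Unless it is constant or radial, such a solution has $N\ge2$ ends and is asymptotic to $-|\re Z|$, where $Z$ is a finite sum of powers $z^{N/2-i}$. Its maximum on the disk of radius $r$ is comparable to $r^{(N-2)/(p+1)}$.
Conversely, every admissible $Z$ occurs.
Thus there are solutions which are unbounded above, and the slowest possible growth of their maximum is $r^{1/(p+1)}$.
For $N\ge3$ the solution approaches the one-dimensional profile along its ends, outside a set of negligible mass.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$. This paper concerns the classical solutions of the planar plasma equation
\begin{align}\label{eq:plasma}
 -\Delta u=u_+^p\quad\text{in }\R^2=\C .
\end{align}
They appear as blow-up limits in the study by Bartolucci, Jevnikar, Wei and Wu~\cite{BJWW} of a free boundary model for a confined plasma.
In their terminology $\{u>0\}$ is the plasma region and $\int u_+^p$ is the $p$-mass.
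They showed that a solution of finite $p$-mass is a nonpositive constant or is radial about a point~\cite[Proposition~2.2]{BJWW}, and they posed the description of the other solutions as an open problem~\cite[Section~1.1]{BJWW}.

Two families of infinite $p$-mass are known.
The first consists of the one-dimensional solutions $W_a(e\cdot x-b)$, where $|e|=1$ and
\begin{align*}
 -W_a''=(W_a)_+^p,\qquad W_a(0)=a>0,\quad W_a'(0)=0 .
\end{align*}
The second is periodic in one variable. It was obtained in~\cite{BJWW2} by bifurcation from the first, after Dancer~\cite{Dancer}.
That paper also treats the solutions which are monotone in a direction or have finite Morse index.
All these examples are bounded above and have their plasma region in a strip.
Our aim is to find every possible behavior at infinity, assuming no symmetry, monotonicity, stability or boundedness.

A model for the answer is provided by the Liouville equation $-\Delta u=e^{2u}$.
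There $u_{zz}-u_z^2$ is an entire function, and $u$ is recovered from it by solving a linear differential equation.
Using Nevanlinna's theory~\cite{Nevanlinna}, Eremenko, Gui, Li and Xu~\cite{EGLX} proved that for a nonradial solution with $u\le O(\log|z|)$ this function is a polynomial of some degree $N-2\ge0$, and that
\begin{align*}
 u(z)=-|\re(cz^{N/2})|+o(|z|^{N/2}).
\end{align*}
This is the closest earlier result to ours.
No such representation is available for~\eqref{eq:plasma}, but we show that a similar picture holds.

Write $B_r(x)$ for the open disk of center $x$ and radius $r$, and $B_r=B_r(0)$.
We say that a solution has \emph{finite order} if, for some $k$,
\begin{align*}
 \liminf_{r\to\infty}\,r^{-k}\int_{B_r}u_+^p\dd x<\infty .
\end{align*}
This holds, for instance, when $u$ is bounded above by a polynomial.
For an integer $N\ge2$ put
\begin{align*}
 \beta=\frac{N-2}{p+1}.
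\end{align*}
We call \emph{admissible of degree $N/2$} a finite sum over integers $i\ge0$ of the form
\begin{align}\label{eq:Z}
 Z(z)=\sum_{N/2-i>\beta}c_i\,z^{N/2-i},\qquad c_i\in\C,\quad c_0\ne0 .
\end{align}
For odd $N$ this function is defined up to sign, and $|\re Z|$ is single valued in all cases.

\begin{theorem}\label{thm:A}
Let $u$ be a solution of~\eqref{eq:plasma} of finite order and infinite $p$-mass.
Then there are an integer $N\ge2$ and an admissible $Z$ of degree $N/2$, unique up to sign, such that
\begin{align}\label{eq:expansion}
 u(z)=-|\re Z(z)|+O\bigl(|z|^{\beta}\log|z|\bigr)\qquad\text{as }|z|\to\infty .
\end{align}
Moreover, for some $C>0$ and all large $r$,
\begin{align}\label{eq:height}
 C^{-1}r^{\beta}\le\sup_{B_r}u\le Cr^{\beta},\qquad
 \int_{B_r}u_+^p\dd x=\bigl(2N|c_0|+o(1)\bigr)r^{N/2}.
\end{align}
\end{theorem}

By~\eqref{eq:expansion}, the plasma region lies within distance $O(|z|^{\beta+1-N/2}\log|z|)$ of the $N$ unbounded arcs of $\{\re Z=0\}$, which we call the ends of $u$.
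The one-dimensional and periodic solutions have $N=2$, and the former realize every admissible $Z$ of degree one.
The next theorem shows that all the other admissible functions occur as well.

\begin{theorem}\label{thm:B}
For every $N\ge3$ and every admissible $Z$ of degree $N/2$ there is a solution of~\eqref{eq:plasma} satisfying~\eqref{eq:expansion} and~\eqref{eq:height}.
\end{theorem}

We are not aware of an earlier example of a solution which is unbounded above.
The two theorems have the following consequence, whose exponent is sharp by the case $N=3$.

\begin{maincor}\label{cor:gap}
A solution of~\eqref{eq:plasma} with $\liminf_{r\to\infty}r^{-1/(p+1)}\sup_{B_r}u_+=0$ is bounded above.
\end{maincor}

We turn to the shape of the ends.
For the focusing Schr\"odinger equation, Dancer's periodic solutions serve as the ends of solutions with many ends~\cite{dPKPW}, and in the cubic case they have recently been classified by Wei and Yang~\cite{WY}.
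The plasma equation behaves differently.
When $N\ge3$ the slope $|Z'|$ increases along each end, and this damps the oscillations.
For large $|x|$ set
\begin{align*}
 H(x)=\Bigl(\frac{p+1}{2}|Z'(x)|^2\Bigr)^{1/(p+1)},\qquad
 u_x(y)=\frac{u\bigl(x+H(x)^{-(p-1)/2}y\bigr)}{H(x)} .
\end{align*}

\begin{theorem}\label{thm:C}
Let $u$ be as in Theorem~\ref{thm:A} with $N\ge3$, and let $\eps>0$.
Let $E_\eps$ be the set of points $x$ of the plasma region, outside a fixed large disk, such that $u_x$ has distance at least $\eps$ in $C^2(B_{1/\eps})$ from every function $W_1(e\cdot y-b)$.
Then
\begin{align*}
 \int_{E_\eps}|x|^{-N/2}u^p\dd x<\infty .
\end{align*}
In particular, the proportion of the $p$-mass in $B_r$ carried by $E_\eps$ tends to zero as $r\to\infty$.
\end{theorem}

\begin{rmk}
These theorems classify the behavior at infinity, and we do not determine all the solutions with a given $Z$.
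We also do not know whether $E_\eps$ is bounded, or whether there are solutions of infinite order.
\end{rmk}

The role of $u_{zz}-u_z^2$ is taken by the Hopf differential $4u_z^2$, which is holomorphic up to the Beurling transform of $\frac{1}{p+1}u_+^{p+1}$.
This splitting, with the weak type estimate for the transform, is used for Bernoulli problems in~\cite{DHN}.
The blow-down limits are stationary harmonic functions with measure Laplacian, a class studied in~\cite{Rodiac}.
Obtaining half-integer orders from such limits is an idea which goes back to Eremenko's work on meromorphic functions~\cite{Eremenko}, and a related quantization for a system is in~\cite{BTWW}.
The sharp bound in~\eqref{eq:height} needs a further argument.
A high peak of $u$ forces $u$ to be very negative nearby, whereas a cancellation between the two sides of an end shows that the level of $u$ around the end varies slowly.
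For the existence theorem we make the nonlinearity exponential at large values and use degree theory.

Section~\ref{sec:local} contains the local estimates, and in Section~\ref{sec:order} we show that the order of growth is a half-integer.
Theorem~\ref{thm:A} and Corollary~\ref{cor:gap} are proved in Section~\ref{sec:ends}, Theorem~\ref{thm:C} in Section~\ref{sec:profile}, and Theorem~\ref{thm:B} in Section~\ref{sec:existence}.

\section{The Hopf differential and local estimates}\label{sec:local}

In view of Section~\ref{sec:existence}, we work with a family of nonlinearities.
For $0<m\le\infty$ put
\begin{align*}
 f_m(t)=\begin{cases}t_+^p,&t\le m,\\ m^pe^{(p+1)(t-m)/m},&t>m,\end{cases}
 \qquad F_m(t)=\int_0^tf_m=\frac{\min\{t_+,m\}}{p+1}f_m(t),
\end{align*}
so that $f_m(t)\ge t_+^p$.
We consider
\begin{align}\label{eq:fm}
 -\Delta v=\lambda f_m(v),\qquad\lambda\ge0 .
\end{align}
The function $v(x_0+r\,\cdot)/h$ solves~\eqref{eq:fm} with parameters $\lambda r^2h^{p-1}$ and $m/h$.
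Identifying measures with their densities, we write
\begin{align*}
 \hat v=\min\{v_+,m\},\qquad \mu=\lambda f_m(v),\qquad \nu=\lambda F_m(v)=\frac{\hat v\,\mu}{p+1},\qquad
 T(r)=T_v(r)=\fint_{B_r}|v| .
\end{align*}
Let $G=-\frac1{2\pi}\log|\cdot|$.
A superharmonic function is locally the potential of its Riesz measure $\mu$ plus a harmonic function.
Hence, for every constant $c$,
\begin{align}\label{eq:super}
 \mu(B_r)+r\fint_{B_r}|\nabla v|\le C\fint_{B_{2r}}|v-c|\le Cr\fint_{B_{2r}}|\nabla v|,
\end{align}
where the last inequality holds when $c$ is the mean of $v$ on $B_{2r}$.
For the same reason, a family of superharmonic functions which is bounded in $L^1_{\rm loc}$ is precompact in $W^{1,1}_{\rm loc}$.

The Cauchy and Beurling transforms are
\begin{align*}
 \cC\psi(z)=\frac1\pi\int\frac{\psi(\zeta)}{z-\zeta}\dd\zeta_1\dd\zeta_2,\qquad
 \cB\psi(z)=\partial_z\cC\psi(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{\psi(\zeta)}{(z-\zeta)^2}\dd\zeta_1\dd\zeta_2 .
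\end{align*}
The operator $\cB$ is bounded on $L^3$ and of weak type $(1,1)$, see~\cite[Chapter~4]{AIM}.
Using the weak type bound for the part of $\nu$ in $B_{2\rho}(x)$ and the size of the kernel for the rest, we obtain
\begin{align}\label{eq:kolm}
 \fint_{B_\rho(x)}|\cB\nu|^{1/2}\le C\left(\int\frac{\dd\nu(\zeta)}{\rho^2+|\zeta-x|^2}\right)^{1/2}.
\end{align}
A solution of~\eqref{eq:fm} satisfies $\partial_{\bar z}(4v_z^2)=-2\partial_z\nu$.
Therefore
\begin{align*}
 Q_r=4v_z^2+2\cB(\nu\one_{B_r})=\sum_{j\ge0}a_j(r)z^j
\end{align*}
is holomorphic in $B_r$, and expanding the kernel we find, for $r<r'$,
\begin{align}\label{eq:aj}
 a_j(r')-a_j(r)=-\frac{2(j+1)}{\pi}\int_{r<|\zeta|<r'}\zeta^{-j-2}\dd\nu .
\end{align}

The first lemma says that a high point carries mass, and so lowers the solution around it.

\begin{lemma}\label{lemma:peak}
Let $v$ solve~\eqref{eq:fm} in $B_\rho(x)$ with $\lambda>0$, and let $h=\hat v(x)>0$.
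Then, with $C=C(p)$,
\begin{align}
 h&\le C\mu(B_\rho(x))+C\fint_{B_\rho(x)}v_+\le C\mu(B_\rho(x))+C\left(\frac{\mu(B_\rho(x))}{\lambda\rho^2}\right)^{1/p},\label{eq:peak}\\
 h\log(\lambda\rho^2h^{p-1})&\le Ch+C\fint_{B_\rho(x)}v_- .\label{eq:loggain}
\end{align}
\end{lemma}
\begin{proof}
The second inequality in~\eqref{eq:peak} is Jensen's.
For the first, scale so that $x=0$ and $\rho=h=1$. Then $m\ge1$ and $f_m(t)\le e^{(p+1)t}$.
Suppose that $\mu(B_1)$ and $\fint_{B_1}v_+$ are at most a small $\eps$.
If $\lambda>1$ we pass to the disk of radius $\lambda^{-1/2}$, on which the mean of $v_+$ is at most $\eps^{1/p}$, and dilate it.
So we may assume that $\lambda\le1$ and $\fint_{B_1}v_+\le\eps^{1/p}$.
Let $v_1\ge0$ be the Green potential of $\mu$ in $B_1$.
The harmonic function $v-v_1\le v_+$ is at most $C\eps^{1/p}$ in $B_{1/2}$.
The inequality of Brezis and Merle~\cite[Theorem~1]{BM} gives $\int_{B_1}e^{2\pi v_1/\eps}\le C$, so $\|\mu\|_{L^4(B_{1/2})}\le C$.
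By interpolation $\|\mu\|_{L^2(B_{1/2})}\le C\eps^{1/3}$, whence $v_1(0)\le C\eps^{1/3}$.
For small $\eps$ this contradicts $v(0)\ge1$.

Now put $\ell=(\lambda h^{p-1})^{-1/2}$.
For~\eqref{eq:loggain} we may assume that $\rho/\ell$ is large.
By~\eqref{eq:peak} on $B_\ell(x)$ we have $\mu_0=\mu(B_\ell(x))\ge ch$.
The mean of $v$ on $\partial B_\ell(x)$ is at most its mean on $B_\ell(x)$, hence at most $(\mu_0h^{p-1})^{1/p}\le C\mu_0$.
For $t>\ell$ the mean on $\partial B_t(x)$ is then at most $\mu_0\bigl(C-\frac1{2\pi}\log(t/\ell)\bigr)$.
Averaging over $\rho/2<t<\rho$ proves~\eqref{eq:loggain}.
\end{proof}

\begin{lemma}\label{lemma:compact}
Let $v_k$ be entire solutions of~\eqref{eq:fm} with parameters $\lambda_k,m_k$, and let $c_k$ be constants such that $v_k-c_k$ is bounded in $L^1_{\rm loc}(\C)$.
Suppose that $\hat v_k\to0$ locally uniformly.
Then a subsequence of $v_k-c_k$ converges in $W^{1,1}_{\rm loc}$ to a superharmonic function $v$, and the following hold.
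\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The function $Q=4v_z^2$ is entire, and $|Q|\le Ct^{-2}T_v(4t)^2$ in $B_t$. For each $r$, the functions $Q_r$ associated with $v_k$ converge to $Q$ locally uniformly in $B_r$.
\item Let $m_k=\infty$ and $\lambda_k\ge1$. If $v$ is harmonic near $x_0$ and $\nabla v(x_0)\ne0$, then $v_k\le0$ in a fixed neighborhood of $x_0$ for all large $k$.
\end{enumerate}
If $c_k=0$ and $\lambda_k\to\infty$, then the hypothesis on $\hat v_k$ holds automatically and $v\le0$.
\end{lemma}
\begin{proof}
The masses $\mu_k$ are locally bounded by~\eqref{eq:super}, so $\nu_k\to0$ in $L^1_{\rm loc}$.
By~\eqref{eq:kolm}, the functions $Q_r$ associated with $v_k$ satisfy $\int_{B_r}|Q_r-4v_z^2|^{1/2}\to0$.
The square root of the modulus of a holomorphic function is subharmonic, so they converge locally uniformly.
The same fact and~\eqref{eq:super} give the bound on $Q$.
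The last assertion of the lemma follows from~\eqref{eq:loggain} and from $\int_{B_r}(v_k)_+^p\le\mu_k(B_r)/\lambda_k$.

For~(ii) we may assume, after a similarity, that $x_0=0$, that $\lambda_k\ge c>0$, and that $v$ is harmonic with $\partial_1v\ge2c$ in $B_4$.
Put
\begin{align*}
 \rho_j=1+2^{-j},\qquad n_j=\mu_k(B_{\rho_j}),\qquad H_j=v_k-G*(\mu_k\one_{B_{\rho_j}}).
\end{align*}
As $k\to\infty$ we have $n_0\to0$, and $\nabla H_0\to\nabla v$ uniformly in $B_{\rho_1}$.
In $B_{\rho_{j+1}}$ we have $|\nabla H_j-\nabla H_0|\le C\sum_{i<j}2^in_i$, so $\partial_1H_j\ge c$ there as long as this sum is small.
Take a cutoff $\eta$ equal to one on $B_{\rho_{j+2}}$ and supported in $B_{\rho_{j+1}}$.
Symmetrizing the potential term in $\int\eta\,\partial_1v_k\dd\mu_k=-\int\partial_1\eta\dd\nu_k$, as in~\cite{Schochet}, we obtain
\begin{align*}
 \int\eta\,\partial_1H_j\dd\mu_k=-\int\partial_1\eta\dd\nu_k-\frac12\iint_{B_{\rho_j}\times B_{\rho_j}}(\eta(x)-\eta(y))\,\partial_1G(x-y)\dd\mu_k\dd\mu_k .
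\end{align*}
Together with~\eqref{eq:peak}, this implies
\begin{align*}
 n_{j+2}\le C2^jn_j\Bigl(n_j+\sup_{B_{\rho_{j+1}}}(v_k)_+\Bigr)\le C_1^{j+1}n_j^{1+1/p}.
\end{align*}
Let $A=\max\{4,C_1^p\}$.
If $n_0$ is small, induction gives $n_j\le n_0A^{1-j}$ for all $j$, and the sum above remains small.
Hence $\mu_k(B_1)=0$.
\end{proof}

We shall use the following consequence of~(i) and Cauchy's inequalities.
If $0<\rho\le\rho'$ and $T_v(t)\le C\max\{t^\rho,t^{\rho'}\}$ for all $t>0$, then
\begin{align}\label{eq:powers}
 Q\text{ contains only the powers }z^j\text{ with }2\rho\le j+2\le2\rho',\quad\text{and }v=0\text{ if }Q=0 .
\end{align}

\section{The order of growth}\label{sec:order}

\subsection{Solutions of slow growth}

\begin{prop}\label{prop:slow}
Let $v$ be a nonconstant entire solution of~\eqref{eq:fm} with $T(r)=O(r^{1/4})$.
Then $\mu(\C)<\infty$, the set $\{v>0\}$ is a disk, and $\nabla v\ne0$ on $\{v=0\}$.
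\end{prop}
\begin{proof}
A harmonic function with this growth is constant, so $\lambda>0$ and $\mu\ne0$.
By~\eqref{eq:super} and~\eqref{eq:peak}, both $\mu(B_r)$ and $\sup_{B_r}\hat v$ are $O(r^{1/4})$.
In $B_{r/2}$ the gradient of the harmonic function $v-G*(\mu\one_{B_r})$ is $O(r^{-3/4})$, and $Q_r=O(r^{-3/2})$.
Letting $r\to\infty$ we find $\nabla v=\nabla G*\mu$ and $4v_z^2=-2\cB\nu$.
The first formula gives, for compactly supported Lipschitz vector fields $\xi$,
\begin{align}\label{eq:force}
 \int\operatorname{div}\xi\dd\nu=-\int\xi\cdot\nabla v\dd\mu=\frac1{4\pi}\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\dd\mu\dd\mu .
\end{align}
The second, with~\eqref{eq:super} and~\eqref{eq:kolm}, gives $\mu(B_\rho)^2\le C\rho^2\int(\rho^2+|\zeta|^2)^{-1}\dd\nu$.

Suppose that $\hat v(z)\le h(1+|z|/r)^{1/3}$ in $\C$ for some $h,r>0$.
The finite number $\Lambda=\sup_t(1+t)^{-1/3}\mu(B_{tr})$ then satisfies $\nu(B_{tr})\le h\Lambda(1+t)^{2/3}$, hence $\Lambda^2\le Ch\Lambda$.
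Thus
\begin{align}\label{eq:slowmass}
 \mu(B_{tr})\le Ch(1+t)^{1/3}\qquad(t>0).
\end{align}
If $\hat v$ is bounded, this holds for every $r$ and the mass is finite.

Assume that $\hat v$ is unbounded, so that $m=\infty$.
Let $x$ maximize $v(z)(R+|z|)^{-1/3}$, and put $h=v(x)$ and $r=|x|$.
Then~\eqref{eq:slowmass} holds, and $h,r\to\infty$ as $R\to\infty$.
We rotate so that $x=(r,0)$.
By~\eqref{eq:peak} we have $\mu(B_{r/4}(x))\ge ch$.
By~\eqref{eq:loggain} and the formula for the circular means of $v$,
\begin{align*}
 ch\log r\le\fint_{B_{2r}}v_-\le Ch+\frac1{2\pi}\mu(B_{r/4})\log r ,
\end{align*}
so $\mu(B_{r/4})\ge ch$ as well.
We show that these two masses cannot be in equilibrium.

Fix large numbers $K$ and $J$, and divide $\{r/4<x_1<3r/4\}$ into $J$ equal vertical slabs.
Choose one which, together with its two neighbors, has mass at most $C_Kh/J$ in $B_{3Kr}$.
By~\eqref{eq:peak}, $v\le C_Kh/J+o(h)$ on its intersection with $B_{2Kr}$.
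Let $\varphi(x_1)$ increase linearly from $0$ to $1$ across this slab, and let $\chi$ be a standard cutoff between $B_{Kr}$ and $B_{2Kr}$.
We apply~\eqref{eq:force} to $\xi=(\varphi\chi,0)$ and write
\begin{align*}
 \xi_1(y)-\xi_1(y')=(\varphi(y_1)-\varphi(y_1'))\chi(y)+\varphi(y_1')(\chi(y)-\chi(y')).
\end{align*}
The first term gives a nonnegative integrand, and its integral is at least $ch^2/r$.
By~\eqref{eq:slowmass}, the second term and the term $\int\varphi\,\partial_1\chi\dd\nu$ contribute $O(K^{-1/3}h^2/r)$.
Finally $\int\varphi'\chi\dd\nu\le(C_K/J+o(1))h^2/r$.
Choosing $K$, then $J$ and then $R$ large, we reach a contradiction.

The mass is therefore finite.
By~\eqref{eq:peak} we have $\hat v\to0$ at infinity, so $\mu$ has bounded density and $v(z)/\log|z|\to-\mu(\C)/2\pi$.
Hence $\mu$ has compact support, and~\eqref{eq:force} with $\xi=x$ near this support gives $\mu(\C)^2=8\pi\nu(\C)$.
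We conclude by the isoperimetric argument of Lions~\cite{Lions}.
For almost every $t>0$, the function $n(t)=\mu(\{v>t\})=\int_{\{v=t\}}|\nabla v|$ satisfies
\begin{align*}
 -(n^2)'(t)\ge2\lambda f_m(t)\int_{\{v=t\}}|\nabla v|\int_{\{v=t\}}\frac1{|\nabla v|}\ge8\pi\lambda f_m(t)\,|\{v>t\}| .
\end{align*}
Integration gives $\mu(\C)^2\ge8\pi\nu(\C)$.
Since equality holds, almost every nonempty set $\{v>t\}$ is a disk, and so is $\{v>0\}$.
Outside its closure $v$ is harmonic and negative, and Hopf's lemma gives the last assertion.
\end{proof}

\subsection{A three circles inequality}
From here until the end of Section~\ref{sec:ends}, $u$ is an entire solution of $-\Delta u=\lambda u_+^p$.
The rescaled function $u(r\,\cdot)/T(r)$ solves this equation with the parameter
\begin{align*}
 \lambda_r=\lambda r^2T(r)^{p-1}.
\end{align*}
If $\mu\ne0$, the circular means of $u$ tend to $-\infty$, so $\lambda_r\to\infty$.
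We call $\rho>0$ \emph{regular} if $2\rho\notin\{2,3,4,\dots\}$.

\begin{lemma}\label{lemma:three}
For each regular $\rho$ there is $K=K(p,\rho)\ge1$ such that $\psi(r)=r^{-\rho}T(r)$ satisfies
\begin{align*}
 \psi(r)\le K\max\{\psi(r'),\psi(r'')\}\qquad\text{whenever }r'<r<r''\text{ and }\lambda_{r'}\ge K .
\end{align*}
\end{lemma}
\begin{proof}
Otherwise we take a sequence of counterexamples with $K\to\infty$, and let $s$ maximize $\psi$ on $[r',r'']$.
Then $\lambda_s\ge\lambda_{r'}\to\infty$, and $r''/s\to\infty$ because $r^2T(r)$ is nondecreasing.
By Lemma~\ref{lemma:compact}, a subsequence of $u(s\,\cdot)/T(s)$ converges to a function $v$ with $T_v(1)=1$.
If $r'/s\to0$, then $T_v(t)\le t^\rho$ for all $t$, and $v=0$ by~\eqref{eq:powers}.
If $r'/s\to t_0>0$, then $T_v(t_0)=0$, so the entire function $4v_z^2$ vanishes and again $v=0$.
Both conclusions are impossible.
\end{proof}

\begin{prop}\label{prop:order}
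If $u$ has finite order and infinite mass, then $\log T(r)/\log r\to N/2$ for an integer $N\ge2$, and there are $K$ and $r_0$ such that
\begin{align}\label{eq:growth}
 K^{-1}A^{N/2-1/8}\le\frac{T(Ar)}{T(r)}\le KA^{N/2+1/8}\qquad(r\ge r_0,\ A\ge1).
\end{align}
\end{prop}
\begin{proof}
By Jensen's inequality and the formula for the circular means, $T(r)\le C(1+\mu(B_r))\log r$ for large $r$.
Hence $\gamma=\liminf\log T(r)/\log r$ is finite.
For a regular $\rho>\gamma$ we have $\liminf\psi=0$, so Lemma~\ref{lemma:three} gives $\psi(r)\le K\psi(r')$ for all large $r'<r$.
In particular $\log T(r)/\log r\to\gamma$, and $\gamma\ge1/4$ by Proposition~\ref{prop:slow}.
For a regular $\rho<\gamma$ we have $\psi\to\infty$, so the lemma with $r'$ fixed gives $\psi(r)\le K\psi(r'')$ for all large $r<r''$.
Every limit $v$ of $u(r\,\cdot)/T(r)$ therefore satisfies $T_v(1)=1$ and $T_v(t)\le C\max\{t^\rho,t^{\rho'}\}$ for all regular $\rho<\gamma<\rho'$.
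By~\eqref{eq:powers}, $2\gamma$ is an integer $N\ge2$.
The exponents $N/2\pm1/8$ are regular, and~\eqref{eq:growth} follows.
\end{proof}

\begin{lemma}\label{lemma:model}
Let $v$ be a limit as in Lemma~\ref{lemma:compact} with $v\le0$, $T_v(1)=1$ and $T_v(t)\le K\max\{t^{N/2-1/8},t^{N/2+1/8}\}$ for all $t>0$.
Then $v=-|\re(cz^{N/2})|$, where $|c|$ depends only on $N$.
\end{lemma}
\begin{proof}
By~\eqref{eq:powers}, $4v_z^2$ is a nonzero multiple of $z^{N-2}$.
So $v$ is locally Lipschitz, $v(0)=0$, and $\nabla v=\pm\nabla h$ almost everywhere for some $h=\re(cz^{N/2})$.
Away from the origin $v$ is thus locally a concave function of $h$ with slopes $\pm1$.
It vanishes on the $N$ rays $\{h=0\}$.
In each sector between two rays it is a concave nonpositive function of $|h|$ which vanishes at zero and has slopes $\pm1$.
Hence $v=-|h|$.
\end{proof}

\section{The ends and the growth of the positive part}\label{sec:ends}

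In this section $u$ satisfies~\eqref{eq:growth}.
Until the proof of Theorem~\ref{thm:A}, constants depend only on $p$, $N$ and $K$, and this uniformity will be needed in Section~\ref{sec:existence}.
Put
\begin{align*}
 M(r)=\sup_{B_r}u_+,\qquad L(r)=\lambda_r^{-1/(p+1)}T(r)=\lambda^{-1/(p+1)}\left(\frac{T(r)}r\right)^{2/(p+1)} .
\end{align*}
Up to a constant, $L(r)$ is the height of the one-dimensional solution whose tails have slope $T(r)/r$.

\subsection{The solution near a point of the plasma region}
Fix $r$ and let $v=u(r\,\cdot)/T(r)$.
In this subsection $\mu$ and $\nu$ are the measures of $v$ restricted to $B_4$, and $Q$ is the function $Q_4$ of $v$.
Thus
\begin{align}\label{eq:delta}
 4v_z^2=Q-2\cB\nu,\qquad \nu\le\delta\mu,\qquad\text{where}\quad \delta=\delta(r)=\frac{M(4r)+L(r)}{T(r)} .
\end{align}
We assume that
\begin{align}\label{eq:K1}
 \lambda_{r_0}\ge K_1,\qquad r\ge r_1=K_1r_0 .
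\end{align}
By Lemmas~\ref{lemma:compact} and~\ref{lemma:model}, the following hold with any prescribed accuracy once $K_1$ is large.
The function $v$ is close in $W^{1,1}(B_{16})$ to a function $v_*=-|\re(cz^{N/2})|$, the function $Q$ is uniformly close to $4(v_*)_z^2$ in $B_3$, and $\delta$ is small.
The part of $\{v>0\}$ in $\{1/4\le|z|\le3\}$ is close to the rays $\Gamma_1,\dots,\Gamma_N$ on which $v_*=0$.
In particular $\mu(B_4)\le C$ and $|Q|\le C$ in $B_3$, and $|Q|\ge1/C$ for $1/2\le|z|\le3$.

\begin{lemma}\label{lemma:linear}
For $|x|\le5/2$ and $\delta\le\rho\le1/4$,
\begin{align*}
 \mu(B_\rho(x))\le C\rho,\qquad\fint_{B_{2\rho}(x)}|\nabla v|\le C,\qquad\int\frac{\dd\nu(\zeta)}{\rho^2+|\zeta-x|^2}\le\frac{C\delta}\rho .
\end{align*}
\end{lemma}
\begin{proof}
Let $\Lambda=\sup_{\rho\ge\delta}\mu(B_\rho(x))/\rho$.
The last integral is at most $C\Lambda\delta/\rho$.
By~\eqref{eq:delta} and~\eqref{eq:kolm}, the mean of $|\nabla v|$ on $B_{2\rho}(x)$ is at most $C(1+\Lambda^{1/2})$.
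Now~\eqref{eq:super} gives $\Lambda\le C(1+\Lambda^{1/2})$, so $\Lambda\le C$.
\end{proof}

\begin{lemma}\label{lemma:wedge}
For every $\eps>0$ there is $\theta>0$ with the following property.
Let $1\le|x|\le2$, $v(x)>0$ and $\delta/\theta\le\rho\le\theta$, and choose $e\in\C$ with $|e|=1$ and $e^2Q(x)>0$.
Then $v\le0$ in the two disks $B_{3\rho/4}(x\pm\rho e)$.
Up to an additive constant, the function $y\mapsto v(x+\rho ey)/\rho$ is $\eps$-close to $-|Q(x)|^{1/2}|y_1|$ in $W^{1,1}(B_4)$ and in $C^1(B_{1/2}(\pm1))$.
\end{lemma}
\begin{proof}
Consider a sequence with $\rho\to0$ and $\delta/\rho\to0$.
By Lemma~\ref{lemma:linear}, the rescaled functions are bounded in $L^1_{\rm loc}$ after subtracting constants.
Their positive parts tend to zero locally uniformly, and their parameters are $\lambda_r\rho^{p+1}\ge1$.
By Lemma~\ref{lemma:compact}, \eqref{eq:delta} and~\eqref{eq:kolm}, a limit $V$ is superharmonic and satisfies $4V_y^2=\lim|Q(x)|>0$.
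It is therefore a concave function of $y_1$ whose slope has constant modulus.
Since $v(x)>0$, Lemma~\ref{lemma:compact}~(ii) shows that $V$ is not affine near the origin, so its corner is on $\{y_1=0\}$.
The same lemma shows that the rescaled functions are nonpositive, hence harmonic, on compact subsets of $\{y_1\ne0\}$.
\end{proof}

Fix a small $\eps$ and a small $\theta$ as in the lemma, and then choose $K_1$ so that the accuracy above is much better than $\theta$.
Let $S_j$ be the part of the annulus $\{1/2\le|z|\le5/2\}$ within an angle $3\pi/(2N)$ of $\Gamma_j$.
Let $S_j^\pm$ be its two parts at distance at least $\theta/4$ from $\Gamma_j$.
On $S_j^\pm$ we have $|\cB\nu|\le C\delta$, and $\nabla v$ is close to $\nabla v_*$.
Hence there are a harmonic function $\sigma_j$ on $S_j$ and a number $b_j$ such that
\begin{align}\label{eq:offset}
 4(\sigma_j)_z^2=Q,\qquad v=b_j\mp\sigma_j+O(\delta)\quad\text{on }S_j^\pm .
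\end{align}
We fix them by requiring the error to vanish at the two points of $\partial B_1$ which make an angle $\pi/N$ with $\Gamma_j$.
The number $b_j$ is the level at which the two harmonic sides of $v$ would meet.
The next lemma shows that this level is still seen at the scale $\delta$, with no logarithmic loss.

\begin{lemma}\label{lemma:level}
Let $1\le|x|\le2$ and $v(x)>0$, with $x$ near $\Gamma_j$.
Then
\begin{align*}
 \fint_{B_{2\delta/\theta}(x)}|v-b_j|\le C\delta,\qquad|\sigma_j(x)|\le C\delta|\log\delta| .
\end{align*}
\end{lemma}
\begin{proof}
Write $\sqrt Q=2(\sigma_j)_z$, and choose the sign of $e$ so that $e\sqrt{Q(x)}>0$.
For $\delta/\theta\le\rho\le\theta$ put $x^\pm=x\pm\rho e$.
By Lemmas~\ref{lemma:linear} and~\ref{lemma:wedge} we have $|\cB\nu(x^\pm)|\le C\delta/\rho$, and taking the square root in~\eqref{eq:delta} gives
\begin{align*}
 2v_z(x^\pm)=\mp\sqrt{Q(x^\pm)}\pm\frac{\cB\nu(x^\pm)}{\sqrt{Q(x^\pm)}}+O\Bigl(\frac{\delta^2}{\rho^2}\Bigr).
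\end{align*}
Since $Q(x^\pm)=Q(x)+O(\rho)$ and $\cB\nu$ is the complex derivative of $\cC\nu$ near $x^\pm$, it follows that
\begin{align}\label{eq:normal}
 \frac{\dd}{\dd\rho}(v\pm\sigma_j)(x^\pm)=\pm\frac{\dd}{\dd\rho}\re\frac{\cC\nu(x^\pm)}{\sqrt{Q(x)}}+O\Bigl(\delta+\frac{\delta^2}{\rho^2}\Bigr).
\end{align}
When we add these two identities the Cauchy transforms nearly cancel, because
\begin{align}\label{eq:cancel}
 |\cC\nu(x^+)-\cC\nu(x^-)|\le\frac{2\rho}\pi\int\frac{\dd\nu(\zeta)}{|x^+-\zeta||x^--\zeta|}\le C\rho\int\frac{\dd\nu(\zeta)}{\rho^2+|\zeta-x|^2}\le C\delta .
\end{align}
For $\rho=\theta$ the points $x^\pm$ lie in $S_j^\pm$.
Integrating down to $\rho=\delta/\theta$ and using~\eqref{eq:offset}, we obtain at this radius
\begin{align*}
 v(x^+)+v(x^-)+\sigma_j(x^+)-\sigma_j(x^-)=2b_j+O(\delta).
\end{align*}
Here $\sigma_j(x^+)-\sigma_j(x^-)=O(\delta)$.
By the gradient bound of Lemma~\ref{lemma:linear} and harmonicity near $x^\pm$, the mean of $|v-v(x^\pm)|$ on $B_{2\delta/\theta}(x)$ is $O(\delta)$.
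This proves the first estimate, and also shows that $v(x^+)=b_j+O(\delta)$.
The right-hand side of~\eqref{eq:normal} is $O(\delta/\rho)$, so $(v+\sigma_j)(x^+)=b_j+O(\delta|\log\delta|)$.
The second estimate follows.
\end{proof}

\subsection{Iteration along the ends}
We return to the measures of $u$, and put $D(r)=T(r)\max_j|b_j|$.
We apply~\eqref{eq:loggain} on the disk of Lemma~\ref{lemma:level}, whose radius is at least $\lambda_r^{-1/(p+1)}$.
This gives
\begin{align*}
 (p-1)\,v(x)\log\bigl(\lambda_r^{1/(p+1)}v(x)\bigr)\le C(|b_j|+\delta).
\end{align*}
Hence, for every $\eps>0$ and $r\ge r_1$,
\begin{align}\label{eq:recM}
 \sup_{r\le|z|\le2r}u\le\eps\bigl(D(r)+M(4r)\bigr)+C_\eps L(r).
\end{align}
Next we compare the scales $r$ and $2r$ on the annulus $\{r\le|z|\le5r/2\}$.
The two functions $v_*$ approximate the same solution, so their rays correspond.
We have $|Q_{8r}-Q_{4r}|\le CM(8r)T(r)/r^2$ in $B_{3r}$.
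In the original variables, the two functions $\sigma_j$ thus differ by a constant plus $O(M(8r))$.
Evaluating~\eqref{eq:offset} at one point on each side of the ray and adding, we eliminate the constant and find
\begin{align}\label{eq:recD}
 D(2r)\le D(r)+C\bigl(M(8r)+L(r)\bigr).
\end{align}

\begin{prop}\label{prop:height}
Assume~\eqref{eq:growth} and~\eqref{eq:K1}, and put $\tau=1/(2p+2)$.
Then $a_{N-2}(r)$ has a nonzero limit as $r\to\infty$, and for $r\ge r_1$,
\begin{align*}
 C^{-1}\le\frac{T(r)}{T(r_1)}\Bigl(\frac{r_1}r\Bigr)^{N/2}\le C,\qquad M(r)\le CT(r_1)\Bigl(\frac r{r_1}\Bigr)^{\max\{\beta,\tau\}} .
\end{align*}
\end{prop}
\begin{proof}
Let $M_k$ and $L_k$ be the values of $M$ and $L$ at $2^kr_1$.
Since $M(r_1)+D(r_1)\le CT(r_1)$, the inequalities~\eqref{eq:recM} and~\eqref{eq:recD} give
\begin{align*}
 M_k\le CT(r_1)+C\eps\sum_{i\le k+1}M_i+C_\eps\sum_{i\le k}L_i .
\end{align*}
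Fix $n$, and let $w_k=2^{-\tau k}$ for $k\le n$ and $w_k=2^{-\tau n-2N(k-n)}$ for $k>n$.
We multiply by $w_k$ and sum.
The series converge because $M_k+L_k\le CT(r_1)2^{Nk}$, and we have $\sum_{k\ge i-1}w_k\le Cw_i$.
For small $\eps$ we obtain
\begin{align*}
 w_nM_n\le CT(r_1)+C\sum_iw_iL_i .
\end{align*}
By~\eqref{eq:growth}, the exponent of growth of $L$ lies between $(N-\frac94)/(p+1)$ and $(N-\frac74)/(p+1)$.
For $N\ge3$ the first number exceeds $\tau$, and the last sum is at most $Cw_nL_n$.
For $N=2$ the second is less than $\tau$, and the sum is at most $CL_0\le CT(r_1)$.
In both cases
\begin{align}\label{eq:Mbound}
 M(r)\le CT(r_1)(r/r_1)^\tau+CL(r).
\end{align}
With~\eqref{eq:growth} this yields $\delta(r)\le C(r/r_1)^{-1/2}$.
Now $|a_{N-2}(4r)|$ is comparable to $T(r)^2r^{-N}$, and by~\eqref{eq:aj} we have $a_{N-2}(r')/a_{N-2}(4r)=1+O(\delta(2r))$ for $4r\le r'\le8r$.
The product of these ratios over dyadic radii converges, and is bounded above and away from zero.
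This proves the assertions on $a_{N-2}$ and $T$.
It follows that $L(r)\le CT(r_1)(r/r_1)^\beta$, and~\eqref{eq:Mbound} completes the proof.
\end{proof}

\subsection{The expansion at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $\lambda=1$, and constants may depend on $u$.
By Proposition~\ref{prop:order} we have~\eqref{eq:growth}, and~\eqref{eq:K1} holds after increasing $r_0$.
By Proposition~\ref{prop:height}, $T(r)$ is comparable to $r^{N/2}$ and $L(r)$ to $r^\beta$.
For $N\ge3$ we have $\beta>\tau$, so $M(r)\le Cr^\beta$.

For $N=2$ we have to show that $M$ is bounded.
Since $\nu(B_r)\le Cr^{1+\tau}$, the functions $Q_r$ converge to a constant $q\ne0$, and $4u_z^2=q-2\cB\nu$ in $\C$.
Choose a unit $e$ with $e^2q>0$.
For large $\rho$ the disks $B_{3\rho/4}(\pm\rho e)$ do not meet the plasma region.
We repeat~\eqref{eq:normal} and~\eqref{eq:cancel} at the points $\pm\rho e$.
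Since $q$ is constant, the only error is the quadratic one, which is $O(\rho^{2\tau-2})$ and is integrable at infinity.
Hence
\begin{align*}
 \bigl|u(re)+u(-re)+2|q|^{1/2}r\bigr|\le C+Cr\int\frac{\dd\nu}{r^2+|\zeta|^2}\le C+C\sum_{j\ge0}2^{-j}M(2^jr).
\end{align*}
The same expression bounds $r|Q_{4r}-q|$ in $B_{3r}$, and therefore bounds $D(r)$ by~\eqref{eq:offset}.
Now~\eqref{eq:recM} gives $M(r)\le C_\eps+C\eps\sum_j2^{-j}M(2^jr)$.
The finite number $A_R=\sup_rM(r)\min\{1,R/r\}^{1/2}$ thus satisfies $A_R\le C_\eps+C\eps A_R$.
Fixing $\eps$ and letting $R\to\infty$, we see that $M$ is bounded.

For the lower bound on $M$, take $x$ as in Lemma~\ref{lemma:wedge} and $\rho=\delta/\theta$.
Such a point exists because $v_*$ is not harmonic in the annulus.
The mass of $v$ in $B_\rho(x)$ is at least $c\rho$, so $\lambda_r\delta\sup_{B_4}v_+^p\ge c$.
This says that $M(4r)^p(M(4r)+L(r))\ge cL(r)^{p+1}$, so $M(4r)\ge cr^\beta$.

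Put $\kappa=N/2+\beta$, so that $\nu(B_r)\le Cr^\kappa$.
By~\eqref{eq:aj}, for $j>\kappa-2$ the coefficient $a_j(r)$ has a limit $q_j$, and
\begin{align}\label{eq:qj}
 |a_j(r)-q_j|\le C(j+1)r^{\kappa-2-j}.
\end{align}
We have $q_{N-2}\ne0$, and $q_j=0$ for $j>N-2$ because $Q_{4r}=O(r^{N-2})$ in $B_{3r}$.
For $j\le\kappa-2$, which can occur only if $N\ge3$, we have $a_j(r)=O(r^{\kappa-2-j}\log r)$.
Comparing coefficients, we find an admissible $Z$, unique up to sign, such that
\begin{align}\label{eq:Zq}
 Z'(z)^2=\sum_{\kappa-2<j\le N-2}q_jz^j+O(|z|^{\kappa-2}).
\end{align}
Thus $Q_{4r}-Z'^2=O(r^{\kappa-2}\log r)$ for $r/2\le|z|\le3r$, and the logarithm is absent if $N=2$.

On the sets $rS_j^\pm$ we obtain $\nabla(u+|\re Z|)=O(r^{\beta-1}\log r)$, again without the logarithm if $N=2$.
Integration along rays and circles proves~\eqref{eq:expansion} on these sets.
Comparing with~\eqref{eq:offset}, we see that $T(r)\sigma_j(z/r)=\pm\re Z(z)+O(r^\beta\log r)$.
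By Lemma~\ref{lemma:level}, the plasma region then lies in $\{|\re Z|\le Cr^\beta\log r\}$, where from now on $r=|z|$.

Let $C_1$ be large.
A point with $|\re Z|\ge C_1r^\beta\log r$ has distance at least $c|\re Z|/|Z'|$ from the plasma region.
There Lemma~\ref{lemma:linear} and~\eqref{eq:delta} give
\begin{align}\label{eq:gradient}
 \bigl|\nabla(u+|\re Z|)\bigr|\le C|Z'|\left(\frac{r^\beta}{|\re Z|}+r^{\beta-N/2}\log r\right),
\end{align}
the sign of the square root being fixed by continuity.
Integrating along circles, we obtain~\eqref{eq:expansion} at these points.
At any other point $z$ we have $u(z)\le Cr^\beta$, and $u(z)$ is at least the mean of $u$ on the disk of center $z$ and radius $C_2r^{\beta+1-N/2}\log r$.
For large $C_2$, a fixed proportion of this disk consists of points already treated.
By Lemma~\ref{lemma:linear} and Poincar\'e's inequality, the mean is then $O(r^\beta\log r)$.
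This proves~\eqref{eq:expansion}, which determines $Z$ up to sign.

Finally, $r^{-N/2}u(r\,\cdot)$ converges locally uniformly to $-|\re(c_0z^{N/2})|$.
The Riesz measure of the limit has mass $2N|c_0|$ in $B_1$ and does not charge $\partial B_1$.
This completes the proof of~\eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The hypothesis implies that $u$ has finite order.
If the $p$-mass is finite, then $u$ is a constant or a radial solution, and is bounded above.
Otherwise~\eqref{eq:height} forces $N=2$, and then $\beta=0$.
\end{proof}

\section{The profile along an end}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Near a given end we use the conformal coordinate $w=s+i\sigma=\pm iZ$, with the sign chosen so that the end is the positive $s$-axis.
In the cone $\{s>s_0,\ |\sigma|<s\}$ the equation reads $-\Delta u=ku_+^p$, where $k=|Z'|^{-2}$.
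The measures $\mu$ and $\nu$ become $ku_+^p$ and $ku_+^{p+1}/(p+1)$.
Put
\begin{align*}
 \vartheta=\frac{2\beta}N\in\Bigl(0,1-\frac2N\Bigr),\qquad\phi=u+|\sigma|,\qquad\text{so that}\quad\Delta\phi=-\mu+2\dd s|_{\{\sigma=0\}} .
\end{align*}
Consider the part of the cone where $s$ is comparable to a large number $R$.
By Theorem~\ref{thm:A} and~\eqref{eq:gradient}, it has $\mu$-measure $O(R)$ and $\nu$-measure $O(R^{1+\vartheta})$, and $|\phi|\le CR^\vartheta\log R$ there.
The plasma region lies in $\{|\sigma|\le CR^\vartheta\log R\}$, and outside this set $|\nabla\phi|\le CR^\vartheta\log R/|\sigma|$.
On the plasma region, \eqref{eq:Z} gives
\begin{align*}
 \frac{k_s}k=-\frac{(p+1)\vartheta}s+O(s^{-1-2/N}),\qquad\frac{k_\sigma}k=O(s^{-1}).
\end{align*}

We use a weighted form of the Hamiltonian identity~\cite{Gui}.
For a test function $\eta$ in the cone, define
\begin{align*}
 E[\eta]=\frac12\int\eta(\phi_s^2-\phi_\sigma^2)+\int\eta\dd\nu-2\int_{\{\sigma=0\}}\eta\phi\dd s .
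\end{align*}
We test the equation for $\phi$ with $\eta\phi$, and the equation for $u$ with $\sigma\eta u_\sigma$ and $\eta u_s$.
After substituting $u=\phi-|\sigma|$, the terms which are linear in $\phi$ are $-\nabla\phi\cdot\nabla(|\sigma|\eta)$ in the second case and $\operatorname{sgn}(\sigma)(\phi_\sigma\eta_s-\phi_s\eta_\sigma)$ in the third.
Integrating these by parts, we obtain
\begin{align}
 \int\eta|\nabla\phi|^2&=(p+1)\int\eta\dd\nu+\int\eta|\sigma|\dd\mu-2\int_{\{\sigma=0\}}\eta\phi\dd s+\frac12\int\phi^2\Delta\eta,\label{eq:id1}\\
 \int\eta|\sigma|\dd\mu&=\int\Bigl(\frac12(\sigma\eta)_\sigma(\phi_\sigma^2-\phi_s^2)+\sigma\eta_s\phi_s\phi_\sigma\Bigr)+\int\Bigl((\sigma\eta)_\sigma+\sigma\eta\frac{k_\sigma}k\Bigr)\dd\nu,\label{eq:id2}\\
 E[\eta_s]&=-\int\eta_\sigma\phi_s\phi_\sigma-\int\eta\frac{k_s}k\dd\nu.\label{eq:id3}
\end{align}
Let $\chi=\chi(\sigma/s)\ge0$ be a cutoff for the cone which equals one for $|\sigma|\le s/2$.
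On the part where $s$ is comparable to $R$, the identity~\eqref{eq:id1} and the bounds above give $\int|\nabla\phi|^2\le CR^{1+\vartheta}\log R$.
Consequently
\begin{align*}
 \int_{\{|\sigma|>s/2\}}|\nabla\phi|^2+\frac1R\int|\sigma||\nabla\phi|^2+\frac1{R^2}\int\phi^2+\frac1R\int|\sigma|\dd\nu\le CR^{2\vartheta}\log^3R .
\end{align*}
Let $\zeta(s)$ be supported in $[R/4,4R]$, with $|\zeta^{(i)}|\le CR^{-1-\vartheta-i}$ for $i\le2$.
We add~\eqref{eq:id1} and~\eqref{eq:id2} with $\eta=\zeta\chi$, and use~\eqref{eq:id3} with $\eta=s\zeta\chi$.
Since $\vartheta-1<-2/N$, we find
\begin{align}
 2\int\zeta\chi u_s^2&=(p+1)\int\zeta\chi\dd\nu+E[\zeta\chi]+O(R^{-2/N}),\label{eq:virial}\\
 E[(s\zeta)'\chi]&=(p+1)\vartheta\int\zeta\chi\dd\nu+O(R^{-2/N}).\label{eq:drift}
\end{align}
The errors are summable over dyadic values of $R$.
By a partition of unity, both identities hold with error $O(1)$ for $\zeta=s^{-1-\vartheta}\psi(s)$, where $\psi$ rises from $0$ to $1$ on a fixed interval and falls to $0$ on $[R,2R]$.
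For this function $(s\zeta)'=-\vartheta\zeta+s^{-\vartheta}\psi'$, and the terms in $\nu$ cancel, leaving
\begin{align*}
 2\vartheta\int\zeta\chi u_s^2=E[s^{-\vartheta}\psi'\chi]+O(1).
\end{align*}
The fixed interval contributes a constant to the right-hand side.
On $[R,2R]$ we have $\psi'\le0$, so by~\eqref{eq:virial} the contribution is at most $(p+1)\int s^{-\vartheta}|\psi'|\dd\nu+O(1)\le C$.
Letting $R\to\infty$, we conclude that
\begin{align}\label{eq:dissipation}
 \int_{\{s>s_0,\ |\sigma|<s/2\}}s^{-1-\vartheta}u_s^2\dd s\dd\sigma<\infty .
\end{align}

We claim that there is $A$ such that every $x\in E_\eps$ far enough along the end satisfies
\begin{align}\label{eq:cost}
 \int_{\{|w-w(x)|<As(x)^\vartheta\}}u_s^2\ge\frac{s(x)^{2\vartheta}}A .
\end{align}
Otherwise we choose points $x_n\to\infty$ of $E_\eps$ at which~\eqref{eq:cost} fails with $A=n$.
The height $H(x_n)$ is comparable to $s(x_n)^\vartheta$, and so is the unit of length of $u_{x_n}$ measured in the coordinate $w$.
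The functions $u_{x_n}$ are positive at the origin and, by~\eqref{eq:height}, bounded above uniformly on larger and larger disks.
By Harnack's inequality and elliptic estimates, a subsequence converges in $C^2_{\rm loc}$ to a solution of~\eqref{eq:plasma}, which is invariant in one direction.
By Lemma~\ref{lemma:wedge}, its tails have slope $\sqrt{2/(p+1)}$.
The tails of $W_a$ have slope $\sqrt{2a^{p+1}/(p+1)}$, so the limit is $W_1(e\cdot y-b)$.
This contradicts $x_n\in E_\eps$.

On each dyadic part of the cone, Vitali's lemma provides disjoint disks as in~\eqref{eq:cost}, with centers $x_i$, whose fivefold enlargements cover the corresponding part of $E_\eps$.
By Lemma~\ref{lemma:linear}, each enlargement has mass at most $C_As(x_i)^\vartheta$.
Hence
\begin{align*}
 \int_{E_\eps}\frac{\dd\mu}s\le C+C_A\sum_is(x_i)^{\vartheta-1}<\infty
\end{align*}
by~\eqref{eq:cost} and~\eqref{eq:dissipation}.
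Since $s$ is comparable to $|x|^{N/2}$, this is the first assertion.
It implies that $\mu(E_\eps\cap B_r)=o(r^{N/2})$, which is the second.
\end{proof}

\section{Solutions with prescribed ends}\label{sec:existence}

Throughout this section $N\ge3$, and we normalize solutions by
\begin{align}\label{eq:jet}
 v(0)=0,\qquad\nabla v(0)=0 .
\end{align}

\subsection{The modified equation}
Let $m<\infty$ and $\alpha=(p+1)/(2m)$.
For a solution of~\eqref{eq:fm} we put
\begin{align*}
 \Sigma=4v_z^2-\frac4\alpha v_{zz},\qquad g=g(v)=\lambda\Bigl(F_m(v)-\frac{f_m(v)}{2\alpha}\Bigr),\qquad\text{so that}\quad\partial_{\bar z}\Sigma=-2\partial_zg .
\end{align*}
The function $g$ vanishes unless $0<v<m$, and so $|g|\le\lambda m^{p+1}$.
Thus $\Sigma$ is holomorphic up to the Beurling transform of a bounded function.
The next lemma shows that it controls the solution, as $u_{zz}-u_z^2$ does for the Liouville equation.
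We write $\|\psi\|_r=(\fint_{B_r}|\psi|^3)^{1/3}$.

\begin{lemma}\label{lemma:schwarz}
Let $v\in W^{2,3}(B_r)$ satisfy~\eqref{eq:fm} and~\eqref{eq:jet}, and let $\Lambda>0$ satisfy $\Lambda^2\ge\alpha^2r^2(\|\Sigma\|_r+\|g\|_r)$.
Put $V=e^{-\alpha v}$ and $Y=\alpha^2V(|\nabla v|^2+2\lambda F_m(v))$.
Then, with an absolute constant $C$,
\begin{align*}
 V+\frac{r^2}{\Lambda^2}Y\le e^{C\Lambda}\quad\text{in }B_r,\qquad T(r)\le\frac{C\Lambda}\alpha .
\end{align*}
\end{lemma}
\begin{proof}
Differentiation gives $Y_z=\alpha^2(\Sigma V_{\bar z}+2gV_z)$.
With $X=V+r^2Y/\Lambda^2$ we have $|\nabla V|\le\sqrt{VY}\le\Lambda X/r$, and therefore
\begin{align*}
 |\nabla\log X|\le\frac{C\Lambda}r\Bigl(1+\frac{\alpha^2r^2}{\Lambda^2}(|\Sigma|+|g|)\Bigr).
\end{align*}
Since $X(0)=1$, Morrey's inequality gives $\log X\le C\Lambda$.
In particular $v\ge-C\Lambda/\alpha$.
The mean of $v$ on $B_r$ is at most $v(0)=0$, and the bound on $T(r)$ follows.
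\end{proof}

Note that $VF_m(v)$ is a positive multiple of $e^{\alpha v}$ where $v\ge m$.
So the lemma bounds $v$ in $C^1(\overline{B_r})$ as long as $\lambda$ stays away from zero.

\begin{prop}\label{prop:degree}
Let $\lambda>0$, $m<\infty$ and $R_1\ge2$, and let $\Theta_0,\dots,\Theta_{N-2}\colon C(\overline{B_{R_1}})\to\C$ be bounded and continuous.
Then~\eqref{eq:fm} has an entire solution satisfying~\eqref{eq:jet}, with
\begin{align*}
 a_j(1)=\Theta_j(v)\quad(0\le j\le N-2),\qquad T(r)=O(r^{N/2}).
\end{align*}
\end{prop}
\begin{proof}
Fix $R>R_1$.
For $r\le R$ write
\begin{align*}
 [\psi]_j(r)=\frac{j+1}{\pi r^{2j+2}}\int_{B_r}\psi\,\bar z^j\dd x,\qquad\Pi\psi=\sum_{j\ge0}[\psi]_j(R)z^j .
\end{align*}
The operator $\Pi$ is the Bergman projection of $B_R$, which is bounded on $L^3(B_R)$~\cite[Chapter~1]{HKZ}.
In $B_r$ we have $\cC(\bar z^j\one_{B_r})=\bar z^{j+1}/(j+1)$, so $\cB(\bar z^j\one_{B_r})=0$ there.
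As the kernel of $\cB$ is symmetric, it follows that $[\cB(\psi\one_{B_r})]_j(r)=0$.
For a solution we thus have $[4v_z^2]_j(r)=a_j(r)$.
Likewise, the numbers $[v_{zz}]_j(1)$ are the Taylor coefficients of $(v-G*(\mu\one_{B_1}))_{zz}$, so $|[v_{zz}]_j(1)|\le C_jT(2)$.
After an integration by parts, $[v_{zz}]_j(1)$ is defined and continuous on $C^1(\overline{B_R})$.

For $v\in C^1(\overline{B_R})$ put
\begin{align*}
 d_j(v)=\Theta_j(v)-\frac4\alpha[v_{zz}]_j(1),\qquad
 P[v]=\sum_{j=0}^{N-2}\Bigl(d_j(v)-\frac{2(j+1)}\pi\int_{1<|\zeta|<R}g(v)\zeta^{-j-2}\Bigr)z^j .
\end{align*}
For $0\le t\le1$, let $\tilde v=\cK_t(v)$ be the solution of
\begin{align*}
 -\Delta\tilde v=t\lambda f_m(v),\qquad\frac4\alpha\Pi\tilde v_{zz}=\Pi(4v_z^2)-tP[v],\qquad\tilde v(0)=0,\quad\nabla\tilde v(0)=0 .
\end{align*}
It is the sum of the potential of $t\lambda f_m(v)\one_{B_R}$ and of a harmonic function whose second complex derivative is prescribed in $L^3$.
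Hence $\cK_t$ takes bounded sets to bounded sets of $W^{2,3}(B_R)$, and defines a compact homotopy on $C^1(\overline{B_R})$.

Let $v$ be a fixed point of $\cK_t$.
It solves~\eqref{eq:fm} with parameter $t\lambda$, and $\Sigma+2t\cB(g\one_{B_R})=\Pi\Sigma=tP[v]$.
That is,
\begin{align}\label{eq:Sigma}
 \Sigma=t\sum_{j=0}^{N-2}d_j(v)z^j-2t\cB'(g\one_{B_R}),
\end{align}
where $\cB'$ is obtained from $\cB$ by subtracting from the kernel, for $|\zeta|>1$, its Taylor polynomial of degree $N-2$ in $z$.
In particular $[\Sigma]_j(1)=td_j(v)$ for $j\le N-2$, which for $t=1$ says that $a_j(1)=\Theta_j(v)$.
Splitting the integral at $|\zeta|=2r$, we find $\|\cB'(g\one_{B_R})\|_r\le C\|g\|_\infty r^{N-2}$ for $1\le r\le R$.
So Lemma~\ref{lemma:schwarz} applies whenever
\begin{align*}
 \Lambda^2\ge Ct\,(1+T(2))\,r^N,
\end{align*}
with $C$ independent of $t$ and $R$.
For $r=2$ it gives $T(2)\le C(1+T(2))^{1/2}$.
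Thus $T(2)\le C$, and $T(r)\le Cr^{N/2}$ for $1\le r\le R$.

For $t$ away from zero, the lemma bounds $v$ in $C^1(\overline{B_R})$.
For small $t$ we can take $r=R$ and $\Lambda$ small. Then $|\nabla V|\le\Lambda e^{C\Lambda}/R$ gives $|V-1|\le1/2$, and the same bound follows.
Finally, a fixed point of $t\cK_0$ with $0\le t\le1$ is harmonic and satisfies $v_{zz}=t\alpha v_z^2$, so it vanishes by~\eqref{eq:jet}.
The Leray--Schauder degree of $I-\cK_1$ on a large ball is therefore one, and $\cK_1$ has a fixed point.
On each fixed disk its $C^1$ bound is independent of $R$, and we obtain the solution by letting $R\to\infty$.
\end{proof}

\subsection{Removing the modification}

\begin{lemma}\label{lemma:uniform}
Let $\lambda\ge1$ and $m\ge1$.
Let $v$ be an entire solution of~\eqref{eq:fm} and~\eqref{eq:jet} with $T(r)=O(r^{N/2})$ at infinity and $|a_j(1)|\le A$ for $j\le N-2$.
Then, with $C=C(p,N,A)$,
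\begin{align*}
 T(r)\le C\max\{r^{1/4},r^{N/2+1/4}\}\qquad(r>0).
\end{align*}
\end{lemma}
\begin{proof}
The ratio of $T(r)$ to the maximum on the right tends to zero as $r\to0$ and as $r\to\infty$, so it attains its supremum.
Suppose that this supremum tends to infinity along a sequence of solutions, and is attained at $r_k$.
Dilate the $k$-th solution by $r_k$ and divide it by $T(r_k)$.
We obtain solutions $v_k$ of~\eqref{eq:fm} and~\eqref{eq:jet}, with new parameters $\lambda_k$ and $m_k$.
A subsequence converges in $L^1_{\rm loc}$ to a function $v$ with $T_v(1)=1$, and $T_v(t)\to0$ as $t\to0$.
In particular $v$ is not constant.

If $r_k$ stays away from zero, then $\lambda_k\to\infty$ and Lemma~\ref{lemma:compact} applies.
When $r_k\to\infty$ we have $T_v(t)\le t^{N/2+1/4}$ for all $t$, which contradicts~\eqref{eq:powers}.
When $r_k$ has a finite limit, $Q$ is a polynomial of degree at most $N-2$.
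Its coefficients are the limits of $a_j(1)r_k^{j+2}/T(r_k)^2$, which vanish, and this is again a contradiction.

Suppose now that $r_k\to0$, so that $T_v(t)\le t^{1/4}$ for all $t$.
If $\lambda_k\to\infty$ or $m_k\to0$, then $\hat v_k\to0$ locally uniformly, and we contradict~\eqref{eq:powers}.
We may thus assume that $\lambda_k\to\lambda_*<\infty$ and $m_k\to m_*\in(0,\infty]$.
We claim that $v_k$ is locally bounded above.
For $m_*=\infty$ this follows from~\eqref{eq:peak}.

For $m_*<\infty$ we use the functions $\Sigma_k$ and $g_k$ associated with $v_k$.
Up to a holomorphic function, $(v_k)_{zz}$ is locally $-\frac14\cB\mu_k$.
By~\eqref{eq:super} and~\eqref{eq:kolm}, for each $t\ge1$ and all large $k$ we then have
\begin{align*}
 \fint_{B_t}|\Sigma_k|^{1/2}\le Ct^{-3/4},\qquad\|g_k\|_\infty\le C\lambda_k .
\end{align*}
Since $\Sigma_k+2\cB(g_k\one_{B_t})$ is holomorphic in $B_t$, it follows that $\|\Sigma_k\|_r\le Ct^{-3/2}+C_{r,t}\lambda_k$ for $r\le t/2$.
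If $\lambda_*=0$, then $\|\Sigma_k\|_1\to0$, and Lemma~\ref{lemma:schwarz} contradicts $T_{v_k}(1)=1$.
If $\lambda_*>0$, the same lemma proves the claim.

By elliptic estimates, $v$ is a nonconstant solution of~\eqref{eq:fm} with parameters $\lambda_*$ and $m_*$, and it satisfies~\eqref{eq:jet}.
This contradicts Proposition~\ref{prop:slow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For large $R_0$, replacing $u$ by $R_0^{-N/2}u(R_0\,\cdot)$ turns~\eqref{eq:plasma} into $-\Delta v=\lambda v_+^p$ with $\lambda=R_0^{2+(p-1)N/2}$, and replaces $c_i$ by $c_iR_0^{-i}$.
It suffices to solve this problem for one large $\lambda$.
Define $q_j$ by~\eqref{eq:Zq} for the rescaled function $Z$.
These numbers are bounded independently of $\lambda$, and $q_{N-2}\ne0$ is fixed.
Let $\mathrm{pr}$ be the nearest point projection of $\C$ onto the closed disk of center $0$ and radius $|q_{N-2}|/2$.
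Given $R_1\ge2$, put $\Theta_j=0$ for $j\le\kappa-2$, and
\begin{align*}
 \Theta_j(v)=q_j+\mathrm{pr}\left(\frac{2(j+1)}{\pi}\int_{1<|\zeta|<R_1}\lambda F_\infty(v)\,\zeta^{-j-2}\right)\qquad(\kappa-2<j\le N-2).
\end{align*}
We take the solutions of Proposition~\ref{prop:degree} and let $m\to\infty$.
By Lemma~\ref{lemma:uniform} and~\eqref{eq:peak}, they are locally bounded above uniformly in $m$.
A subsequence converges in $C^2_{\rm loc}$ to a solution $v=v_{\lambda,R_1}$ of $-\Delta v=\lambda v_+^p$.
It satisfies $a_j(1)=\Theta_j(v)$ and the bound of Lemma~\ref{lemma:uniform}, with a constant independent of $\lambda$ and $R_1$.

We next verify~\eqref{eq:growth} uniformly.
Let $\lambda\to\infty$, with $R_1$ arbitrary.
By Lemma~\ref{lemma:compact} we have $\nu(B_r)\to0$ for each $r$, and in every limit the coefficient of $z^{N-2}$ in $Q$ has modulus at least $|q_{N-2}|/2$.
By part~(i) of that lemma and Cauchy's inequality, every limit satisfies $T(r)\ge cr^{N/2}$ for all $r$.
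Take $\rho=N/2-1/8$, with $K$ and $\psi$ as in Lemma~\ref{lemma:three}.
We can then fix $r_0$ so that, for all large $\lambda$ and all $R_1$,
\begin{align*}
 \lambda T(1)^{p-1}\ge K,\qquad\psi(r_0)>K\psi(1).
\end{align*}
Lemma~\ref{lemma:three} gives $\psi(r'')>\psi(1)$ for $r''>r_0$, and then $\psi(r)\le K\psi(r'')$ for $r_0\le r<r''$.
This is the lower bound in~\eqref{eq:growth}, and it shows that the mass is infinite.
By Proposition~\ref{prop:order}, $\log T(r)/\log r$ tends to a half-integer in $[N/2-1/8,N/2+1/4]$, hence to $N/2$.
Lemma~\ref{lemma:three} with $\rho=N/2+1/8$ and $r''\to\infty$ now gives the upper bound in~\eqref{eq:growth}, with a uniform constant.

For large $\lambda$ the condition~\eqref{eq:K1} holds too.
By Proposition~\ref{prop:height}, we have $\nu(B_r)\le Cr^\kappa$ for $r\ge r_1$, with $C$ and $r_1$ independent of $\lambda$ and $R_1$.
Consequently, for $j>\kappa-2$ and $r\ge r_1$,
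\begin{align*}
 \int_{|\zeta|>1}|\zeta|^{-j-2}\dd\nu\le\nu(B_r)+Cr^{\kappa-2-j}.
\end{align*}
The left-hand side therefore tends to zero as $\lambda\to\infty$, uniformly in $R_1$.
We fix $\lambda$ so large that $\mathrm{pr}$ acts as the identity in the definition of $\Theta_j(v)$.
Then $a_j(R_1)=q_j$ for $\kappa-2<j\le N-2$ by~\eqref{eq:aj}, and so~\eqref{eq:qj} holds for these $j$ and $r_1\le r\le R_1$.

Finally we let $R_1\to\infty$.
A subsequence converges in $C^2_{\rm loc}$ to a solution which satisfies~\eqref{eq:growth}, and which satisfies~\eqref{eq:qj} for the same $j$ and all $r\ge r_1$.
After undoing the scaling we have a solution of~\eqref{eq:plasma} of finite order and infinite $p$-mass.
By~\eqref{eq:Zq}, the admissible function assigned to it in Theorem~\ref{thm:A} is $\pm Z$.
\end{proof}

\end{document}
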